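\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Repetitions in twist families]{A Universal Bound for Repetitions in Twist Families of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a knot $n$ times along an unknotted circle produces a family of knots $K_n$. Kouno, Motegi and Shibuya proved that a knot type occurs only finitely often in such a family when the wrapping number is at least two. We show that this finiteness is uniform: if $K_n$ and $K_m$ are isotopic, then $|n-m|\leq 4212$. The bound is independent of the knot, the circle, the wrapping number and the linking number. This answers Mathieu's question on twists that preserve a knot type for all but finitely many orders of twisting. We first obtain uniform estimates for the complex volume along a line of Dehn fillings of a hyperbolic $3$-manifold with any number of cusps. We then treat the families whose twisting circle lies in a Seifert fibered piece, where at most one repetition can occur.
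\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisting is one of the basic operations on knots. Let $K$ be a knot in the oriented $3$-sphere, and let $c$ be an unknotted circle disjoint from $K$. The exterior $V$ of $c$ is a solid torus containing $K$. Applying $n$ full twists along a meridian disk of $V$ turns $K$ into a knot $K_n$, and we call $\{K_n\}_{n\in\mathbb{Z}}$ the \emph{twist family} of $(K,c)$. The \emph{wrapping number} is the least number of points in which $K$ meets a meridian disk of $V$. Knots are unoriented in this paper, and $\cong$ denotes isotopy of knots or orientation-preserving homeomorphism of manifolds.

If the wrapping number is at most one, all the $K_n$ are isotopic. Otherwise one expects twisting to change the knot. Mathieu \cite{Ma} asked when a twist can preserve the knot type. The \emph{order} of the twist from $K_m$ to $K_n$ is $|n-m|$.

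\subsection{Repetitions in twist families}

\subsubsection{Background}
Mathieu \cite{Ma} and Kouno, Motegi and Shibuya \cite{KMS} settled the case of the unknot. Apart from the trivial cases, the only twist taking the unknot to itself is the one in Example \ref{ex:torus}. For arbitrary knots, it is proved in \cite{KMS} that each knot type occurs finitely many times in a family of wrapping number at least two. That theorem gives no bound independent of the family.

When the linking number of $K$ and $c$ is at least two in absolute value, classical invariants such as the Alexander polynomial and the signatures vary with $n$. When it is $0$ or $\pm1$, they may be constant. The case of wrapping number two and linking number zero is the problem of cosmetic generalized crossing changes. It has been solved for special classes of knots, for instance for fibered knots by Kalfagianni \cite{Ka}.

\subsubsection{Main result}
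We prove a bound which holds for all twist families at once.

\begin{theorem}\label{thm:main}
Let $(K,c)$ have wrapping number at least two. There is an interval $I\subset\mathbb{R}$ of length $6084$ such that, whenever $K_n\cong K_m$ and $n\neq m$,
\begin{align}\label{eq:main}
n,m\in I\qquad\text{and}\qquad |n-m|\leq 4212.
\end{align}
\end{theorem}

The following consequences are immediate.

\begin{corollary}
Let $(K,c)$ have wrapping number at least two. Then $K_n\not\cong K$ for $|n|>4212$, and no knot type occurs more than $4213$ times in the family. Apart from at most $6085$ consecutive members, each member of the family differs from every other member.
\end{corollary}

\begin{remark}
We do not decide whether a nontrivial knot can be preserved by a twist of wrapping number at least two and order at most $4212$. That part of Mathieu's question, which contains the cosmetic crossing conjecture, is left open here. We have not tried to optimize the constants.
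\end{remark}

\subsection{Lines of hyperbolic Dehn fillings}
Let $M$ be the exterior of $K\cup c$, and let $\mu,\lambda$ be a meridian and a preferred longitude of $c$. The exterior $E(K_n)$ is the Dehn filling $M(\gamma_n)$, where
\begin{align}\label{eq:line}
\gamma_n=\mu-n\lambda .
\end{align}
So Theorem \ref{thm:main} is a statement about cosmetic fillings of a manifold with two boundary tori.

Bleiler, Hodgson and Weeks \cite{BHW} studied cosmetic hyperbolic fillings by recognizing the core of the filling as the shortest geodesic. Futer, Purcell and Schleimer \cite{FPS} made this method effective, with bounds that depend on the systole of the unfilled manifold. The purely cosmetic surgery conjecture for knots in $S^3$, a proof of which is announced in \cite{OAI}, concerns closed fillings of knot exteriors and does not cover twist families.

Our argument does not need to recognize the core. We use the complex volume formula of Neumann and Zagier \cite{NZ} and Yoshida \cite{Yo}. Its error term is controlled by applying the Schwarz lemma on the universal region of Dehn surgery space found by Hodgson and Kerckhoff \cite{HK}.

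\begin{theorem}\label{thm:hyp}
Let $Y$ be an oriented finite-volume hyperbolic $3$-manifold with any number of cusps. Let $\mu,\lambda$ be a basis for the first homology of one cusp, and define $\gamma_n$ by \eqref{eq:line}. There is an interval $I$ of length $6084$ such that \eqref{eq:main} holds whenever $Y(\gamma_n)\cong Y(\gamma_m)$ and $n\neq m$.
\end{theorem}

\subsection{Seifert fibered pieces}
When the twisting circle does not lie in a hyperbolic piece, we obtain a much stronger conclusion.

\begin{theorem}\label{thm:seif}
Let $(K,c)$ have wrapping number at least two. Suppose that the JSJ piece of $M$ containing $\partial V$ is Seifert fibered. Then the knots $K_n$ are pairwise non-isotopic, except possibly for one pair of consecutive members. The exception can occur only if that piece is a cable space of order two.
\end{theorem}

\bigskip

Section 2 fixes notation and states the results that we quote. Section 3 constructs a holomorphic coordinate on a disk of universal size in Dehn surgery space. In Section 4 we estimate the volume and the complex volume, and prove Theorem \ref{thm:hyp}. Section 5 analyzes the JSJ decomposition and proves Theorems \ref{thm:seif} and \ref{thm:main}. The appendix contains examples that explain the hypotheses.

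\section{Dehn fillings and their invariants}

\subsection{JSJ decomposition and simplicial volume}
Let $N$ be a compact oriented irreducible $3$-manifold whose boundary is a nonempty union of incompressible tori. A minimal collection of incompressible tori, unique up to isotopy, cuts $N$ into pieces that are Seifert fibered or hyperbolic \cite{JS,Jo,Th2}. The multiset of oriented pieces is an invariant of $N$. We regard the solid torus and $T^2\times[0,1]$ as having no pieces. A Seifert fibered piece which embeds in $S^3$ has a well-defined fiber slope on each boundary torus, because the twisted interval bundle over the Klein bottle does not embed in $S^3$.

We write $\|N\|$ for the simplicial volume of $(N,\partial N)$, scaled so that it equals the volume when $N$ is hyperbolic. We use the following properties \cite{Th1,So}. The simplicial volume is subadditive under gluing along tori. If $N$ is as above, $\|N\|$ is the sum of the volumes of its hyperbolic pieces. A map of pairs $(N',\partial N')\to(N,\partial N)$ of degree $d$ gives $\|N'\|\geq |d|\,\|N\|$.

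\subsection{Hyperbolic Dehn surgery space}
Let $Y$ be an oriented finite-volume hyperbolic $3$-manifold, and let $T$ be a cross-section of one cusp. All other cusps are kept complete. We use the Euclidean structure of $T$ to identify $H_1(T;\mathbb{R})$ with $\mathbb{C}$, scaled so that the lattice $H_1(T;\mathbb{Z})$ has covolume one. Thus $|a|$ is the normalized length of a class $a$. Put
\[
\Omega=\{z\in\mathbb{C}: |z|>7.5832\}\cup\{\infty\}.
\]

\begin{theorem}[Hodgson and Kerckhoff \cite{HK}]\label{thm:HK}
For every $z\in\Omega$, the complete structure $Y_\infty$ can be deformed radially to a hyperbolic structure $Y_z$ with generalized Dehn surgery coefficient $z$. At each of these structures the deformation space is smooth, and the surgery coefficient is a local parameter.
\end{theorem}

Here is the form in which we use this theorem; see \cite[Theorems 1.2, 1.3 and Sections 4, 5]{HK}. The local parametrization makes $Y_z$ depend continuously on $z$. Hence the deformation space gives $\Omega$ the structure of a Riemann surface, which in general differs from the structure induced by $z$. The logarithmic holonomy of $Y_z$ is a real linear map
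\[
\cL_z\colon H_1(T;\mathbb{R})\to\mathbb{C}.
\]
For each class $a$, the function $\cL(a)\colon z\mapsto\cL_z(a)$ is holomorphic on this Riemann surface. For $z\neq\infty$ the map $\cL_z$ is an isomorphism, and
\begin{align}\label{eq:coef}
\cL_z(z)=2\pi i,\qquad \cL_{-z}=-\cL_z .
\end{align}
By \cite{Th1,NZ} there is a holomorphic coordinate $u$ centered at $\infty$ such that
\begin{align}\label{eq:local}
\cL(a)=ua+O(u^3).
\end{align}
We orient the identification of $H_1(T;\mathbb{R})$ with $\mathbb{C}$ so that this holds.

If $\gamma$ is a primitive integral class, $t>0$ and $\gamma/t\in\Omega$, then the completion of $Y_{\gamma/t}$ is a cone structure on $Y(\gamma)$ with cone angle $2\pi t$ along the core. In particular, $Y(\gamma)$ is hyperbolic if $\gamma\in\Omega$.

\subsection{Complex volume}
The complex volume
\[
\cV(N)=\vol(N)+i\,\mathrm{CS}(N)\in\mathbb{C}/i\pi^2\mathbb{Z}
\]
is an invariant of the oriented homeomorphism type of a finite-volume hyperbolic $3$-manifold $N$. The following formula is due to Neumann and Zagier \cite{NZ} and Yoshida \cite{Yo}. See \cite{KK,Ne} for its validity along arbitrary paths of deformations and in the presence of unfilled cusps.

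\begin{theorem}\label{thm:NZ}
Let $a,b$ be a basis of $H_1(T;\mathbb{Z})$. Let $f$ be the holomorphic function on $\Omega$ given by
\begin{align}\label{eq:df}
f(\infty)=0,\qquad df=\pm\frac{i}{4}\bigl(\cL(b)\,d\cL(a)-\cL(a)\,d\cL(b)\bigr),
\end{align}
where the sign depends only on the orientation of the basis. If $\gamma,\gamma'$ is a basis of $H_1(T;\mathbb{Z})$ with $\gamma\in\Omega$ and $\re\cL_\gamma(\gamma')>0$, then
\begin{align}\label{eq:NZ}
\cV(Y(\gamma))\equiv\cV(Y)+f(\gamma)-\frac{\pi}{2}\,\cL_\gamma(\gamma')\mod i\pi^2\mathbb{Z}.
\end{align}
\end{theorem}

\subsection{Notations}
Given a basis $\mu,\lambda$ of $H_1(T;\mathbb{Z})$, we put $L_n=|\gamma_n|$ and $x=\re(\mu/\lambda)$. Since the lattice has covolume one,
\begin{align}\label{eq:Ln}
L_n^2=(n-x)^2|\lambda|^2+|\lambda|^{-2}.
\end{align}
It follows that
\begin{align}\label{eq:elementary}
\frac{1}{L_n}\leq|\lambda|,\qquad |n-x|\leq\frac{L_n}{|\lambda|},\qquad |n-x|\leq\frac{L_n^2}{2},\qquad |n-m|\leq L_nL_m .
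\end{align}
The last inequality holds because $\gamma_n$ and $\gamma_m$ span a parallelogram of area $|n-m|$.

\section{A uniform coordinate on Dehn surgery space}

Write the real linear map $\cL$ as $\cL(a)=wa+w^*\bar a$. The functions $w$ and $w^*$ are fixed linear combinations of $\cL(\mu)$ and $\cL(\lambda)$, so they are holomorphic on $\Omega$. By \eqref{eq:local}, $w$ has a simple zero at $\infty$ and $w^*=O(w^3)$ there.

The determinant $|w|^2-|w^*|^2$ of $\cL$ is positive near $\infty$, and it does not vanish on the connected set $\Omega\setminus\{\infty\}$. Hence $w$ has no other zero, and $\kappa=w^*/w$ is holomorphic on $\Omega$ with $|\kappa|<1$ and $\kappa(\infty)=0$. Thus
\begin{align}\label{eq:wk}
\cL(a)=w\,(a+\kappa\bar a).
\end{align}
By \eqref{eq:coef}, $w$ is odd and $\kappa$ is even under $z\mapsto-z$, and
\begin{align}\label{eq:wz}
\frac{2\pi}{(1+|\kappa|)\,|z|}\leq|w|\leq\frac{2\pi}{(1-|\kappa|)\,|z|}.
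\end{align}

\begin{lemma}\label{lem:disk}
Let $r=0.41$. The function $w$ maps $U=\{z\in\Omega:|w|<r\}$ biholomorphically onto the open disk of radius $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:wz}, we have $|z|\geq\pi/r>7.66$ on $U$. So $U$ has compact closure in $\Omega$, and $w$ is a proper holomorphic map from $U$ to the disk. Its only zero is simple. Therefore it has degree one.
\end{proof}

From now on we regard functions on $U$ as functions of $w$. A prime on such a function denotes $d/dw$.

\begin{lemma}\label{lem:schwarz}
For $|w|\leq0.13$, we have
\begin{align}\label{eq:bounds}
|\kappa|\leq0.101,\qquad |(w\kappa)'|\leq18.1\,|w|^2,\qquad |f'|\leq6.1\,|w|^3 .
\end{align}
\end{lemma}

\begin{proof}
Since $\kappa$ is even, $\kappa(w)=g(w^2/r^2)$ for a holomorphic self-map $g$ of the unit disk with $g(0)=0$. The Schwarz--Pick lemma gives $|g(s)|\leq|s|$ and $|g'(s)|\leq(1-|s|^2)^{-1}$. For $|w|\leq0.13$ we have $|w|^2/r^2\leq0.101$. Therefore
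\[
|\kappa|\leq0.101,\qquad |\kappa|\leq6|w|^2,\qquad |\kappa'|\leq\frac{2|w|}{r^2(1-0.101^2)}\leq12.1\,|w| .
\]
This proves the first two bounds. Next, \eqref{eq:wk} gives
\[
\cL(b)\,d\cL(a)-\cL(a)\,d\cL(b)=(b\bar a-a\bar b)\,w^2\,d\kappa .
\]
We have $|b\bar a-a\bar b|=2$ for an integral basis. So \eqref{eq:df} gives $|f'|=|w|^2|\kappa'|/2$, and the third bound follows.
\end{proof}

\begin{lemma}\label{lem:54}
If $|z|\geq54$, then $|w|<0.13$ and $|w|\leq7/|z|$.
\end{lemma}

\begin{proof}
At a point where $|w|=0.13$, formulas \eqref{eq:wz} and \eqref{eq:bounds} give
\[
|z|\leq\frac{2\pi}{0.899\cdot0.13}<54 .
\]
The set $\{|z|\geq54\}\cup\{\infty\}$ is connected, and $w(\infty)=0$. Hence $|w|<0.13$ throughout this set. The second claim now follows from \eqref{eq:wz}, since $2\pi/0.899<7$.
\end{proof}

\section{Volume and complex volume along a line}

\subsection{The drop in volume}
For a primitive class $\gamma$, put $\delta(\gamma)=\vol(Y)-\|Y(\gamma)\|$.

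\begin{lemma}\label{lem:drop}
If $|\gamma|\geq54$, then
\begin{align}\label{eq:long}
\frac45\cdot\frac{\pi^2}{|\gamma|^2}\leq\delta(\gamma)\leq\frac54\cdot\frac{\pi^2}{|\gamma|^2}.
\end{align}
If $|\gamma|<54$, then, whether or not $Y(\gamma)$ is hyperbolic,
\begin{align}\label{eq:short}
\delta(\gamma)\geq\frac45\cdot\frac{\pi^2}{62^2}.
\end{align}
\end{lemma}

\begin{proof}
Let $A(z)=\det\cL_z=|w|^2(1-|\kappa|^2)$. For the cone manifold $Y_{\gamma/t}$, the number $A(\gamma/t)$ is the product of the cone angle $\theta=2\pi t$ and the length $\ell$ of the core. The Schl\"afli formula $d\vol=-\frac12\ell\,d\theta$ gives
\begin{align}\label{eq:schlafli}
D(t):=\vol(Y)-\vol(Y_{\gamma/t})=\int_0^tA(\gamma/s)\,\frac{ds}{2s}.
\end{align}
In particular, $D$ is increasing. For $|z|\geq54$, formula \eqref{eq:wz} and Lemmas \ref{lem:schwarz} and \ref{lem:54} give
\[
\frac45\leq\frac{1-|\kappa|}{1+|\kappa|}\leq\frac{|z|^2A(z)}{4\pi^2}\leq\frac{1+|\kappa|}{1-|\kappa|}\leq\frac54 .
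\]
Substituting in \eqref{eq:schlafli}, we obtain
\begin{align}\label{eq:Dt}
\frac45\cdot\frac{\pi^2t^2}{|\gamma|^2}\leq D(t)\leq\frac54\cdot\frac{\pi^2t^2}{|\gamma|^2}\qquad\text{if }|\gamma|/t\geq54 .
\end{align}
Taking $t=1$ proves \eqref{eq:long}. If $7.5832<|\gamma|<54$, then $\delta(\gamma)=D(1)\geq D(|\gamma|/54)$, which implies \eqref{eq:short}.

Finally, suppose that $|\gamma|\leq7.5832$. Choose an integer $k$ with $54\leq k|\gamma|\leq62$. The completion of $Y_{k\gamma}$ is a finite-volume hyperbolic orbifold with underlying manifold $Y(\gamma)$. By Selberg's lemma, it has a manifold cover $N'$ of some finite degree $d$. The projection $N'\to Y(\gamma)$ has degree $d$, so
\[
d\,\|Y(\gamma)\|\leq\vol(N')=d\,\vol(Y_{k\gamma}).
\]
Thus $\delta(\gamma)\geq D(1/k)$, and \eqref{eq:Dt} gives \eqref{eq:short}.
\end{proof}

\begin{proposition}\label{prop:gap}
If $L_m<54$ and $L_n>78$, then $\|Y(\gamma_m)\|<\|Y(\gamma_n)\|$.
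\end{proposition}

\begin{proof}
This follows from Lemma \ref{lem:drop}, because $\frac54\cdot62<78$.
\end{proof}

\subsection{Separation of long slopes}

\begin{proposition}\label{prop:long}
Suppose that $L_n,L_m\geq54$, that $n\neq m$, and that $\cV(Y(\gamma_n))=\cV(Y(\gamma_m))$. Then $|n-x|<5$ and $|m-x|<5$.
\end{proposition}

\begin{proof}
The orientation of the basis $\gamma_j,\lambda$ does not depend on $j$. The map $\cL_{\gamma_j}$ preserves orientation and sends $\gamma_j$ to $2\pi i$. So there is one sign $\varepsilon$ such that $\re\cL_{\gamma_j}(\varepsilon\lambda)>0$ for every $j$ with $\gamma_j\in\Omega$. Define
\[
\Phi(w)=f(w)-\frac{\varepsilon\pi}{2}\,w\,\bigl(\lambda+\kappa(w)\bar\lambda\bigr),
\]
and let $w_j$ be the value of $w$ at $\gamma_j$. By \eqref{eq:NZ} and \eqref{eq:wk}, our hypothesis says that
\begin{align}\label{eq:cong}
\Phi(w_n)\equiv\Phi(w_m)\mod i\pi^2\mathbb{Z}.
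\end{align}

Let $\rho=\max(|w_n|,|w_m|)$. Lemma \ref{lem:54} and the first inequality of \eqref{eq:elementary} give
\[
\rho<0.13\qquad\text{and}\qquad\rho\leq7|\lambda| .
\]
By Lemma \ref{lem:schwarz}, on the disk $|w|\leq\rho$ we have
\begin{align}\label{eq:deriv}
\Bigl|\Phi'(w)+\frac{\varepsilon\pi}{2}\lambda\Bigr|
&\leq6.1\,\rho^3+\frac{\pi}{2}|\lambda|\cdot18.1\,\rho^2\\
&\leq\frac{\pi}{2}|\lambda|\,\rho^2\Bigl(\frac{2\cdot6.1\cdot7}{\pi}+18.1\Bigr)
\leq0.8\cdot\frac{\pi}{2}|\lambda| .\notag
\end{align}
Integrating along segments shows that $\Phi$ is injective on this disk. By Lemma \ref{lem:disk}, $w_n\neq w_m$. So the two sides of \eqref{eq:cong} are distinct, and
\begin{align}\label{eq:far}
|\Phi(w_n)-\Phi(w_m)|\geq\pi^2 .
\end{align}

On the other hand, $\Phi(0)=0$. For $j=n,m$, formula \eqref{eq:deriv} and Lemma \ref{lem:54} give
\[
|\Phi(w_j)|\leq1.8\cdot\frac{\pi}{2}|\lambda|\cdot\frac{7}{L_j}<\frac{20|\lambda|}{L_j}.
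\]
We may assume that $L_n\geq L_m$. The two fillings have the same volume, so \eqref{eq:long} gives $L_n\leq\frac54L_m$. Then \eqref{eq:far} gives $\pi^2<45|\lambda|/L_n$. Hence $L_m\leq L_n<5|\lambda|$, and the second inequality of \eqref{eq:elementary} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Take $I=[x-3042,\,x+3042]$. Suppose that $Y(\gamma_n)\cong Y(\gamma_m)$, with $n\neq m$ and $L_n\geq L_m$. If $L_m\geq54$, then \eqref{eq:main} follows from Proposition \ref{prop:long}. If $L_m<54$, then $L_n\leq78$ by Proposition \ref{prop:gap}. In this case \eqref{eq:elementary} gives
\begin{align}\label{eq:window}
|n-x|,\ |m-x|\leq\frac{78^2}{2}=3042,\qquad |n-m|\leq54\cdot78=4212,
\end{align}
as required.
\end{proof}

\section{Repetitions in twist families}

\subsection{The piece containing the twisting circle}
In this subsection the wrapping number is only assumed to be positive, because we need this generality for an induction. Then $M$ is irreducible and has incompressible boundary. Suppose that $K$ is not a core of $V$, and let $Y$ be the JSJ piece of $M$ containing $T=\partial V$. Note that $\lambda$ is the meridian of $V$.

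Every torus in $V$ is compressible, so it bounds a solid torus in $V$ or lies in a ball in $V$. Exactly one component $T_1$ of $\partial Y$ separates $K$ from the interior of $Y$; it may be the boundary of the tubular neighborhood of $K$. Since $K$ does not lie in a ball in $V$, the torus $T_1$ bounds a solid torus $V_1\subset V$ containing $K$. The wrapping number of $K$ in $V_1$ is positive. We write $M_1$ for the exterior of $K$ in $V_1$.

Any component of $\partial Y$ other than $T$ and $T_1$ bounds a submanifold of $M$. This submanifold is not a solid torus, so the component lies in a ball in $V$.

\begin{lemma}\label{lem:cases}
If $Y$ is Seifert fibered, then one of the following holds.
\begin{enumerate}
\item[(i)] The core of $V_1$ is a $(p,q)$-cable of the core of $V$, with $p\geq2$. The manifold $Y(\gamma_n)$ is the exterior of the torus knot $T(p,q+np)$.
\item[(ii)] The piece $Y$ has at least three boundary components. Its fiber is the meridian of $V$ on $T$ and the meridian of $V_1$ on $T_1$. The manifolds $Y(\gamma_n)$ are all homeomorphic, and they are Seifert fibered with incompressible boundary. Moreover, $E(K_n)$ is obtained from $E(K_0)$ by cutting along $T_1$ and regluing with an $n$-fold Dehn twist along the meridian of $V_1$.
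\end{enumerate}
\end{lemma}

\begin{proof}
The base of $Y$ is planar, since $Y$ embeds in $S^3$. Suppose first that $\partial Y=T\cup T_1$. Since $Y$ is not a thickened torus, it has an exceptional fiber. The meridian of $V_1$ is not a fiber, for otherwise $V=Y\cup V_1$ would have a lens space summand. So the fibration extends over $V$. A fibered solid torus has at most one exceptional fiber, which is its core. Thus the core of $V_1$ is a regular fiber, and (i) follows.

Suppose next that $Y$ has a third boundary component. That torus lies in a ball in $V$, so the fiber is null-homotopic in $V$. Therefore the fiber on $T$ is $\lambda$, which meets each $\gamma_n$ once. The fibration extends to $Y(\gamma_n)$. This manifold has at least two boundary components, so its boundary is incompressible.

Twisting along a vertical annulus from $T$ to $T_1$ gives a homeomorphism $Y(\gamma_n)\to Y(\gamma_0)$. It is an $n$-fold Dehn twist along the fiber on $T_1$, and the identity on the other boundary tori. Let $Z$ be the exterior of $V_1$ in $S^3$. It is a union of manifolds with incompressible boundary, so it is the exterior of a nontrivial knot. Filling $Z$ along the image of the meridian of $V_1$ under any of these Dehn twists gives $S^3$. By the theorem of Gordon and Luecke \cite{GL}, only one filling of $Z$ gives $S^3$. Hence the fiber is the meridian of $V_1$, and (ii) follows.
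\end{proof}

We define the complexity
\[
\xi(N)=\bigl(\|N\|,\ \text{number of JSJ pieces of }N\bigr),
\]
and order these pairs lexicographically.

\begin{lemma}\label{lem:complexity}
If the wrapping number is positive, then $\xi(E(K_n))\leq\xi(M)$ for every $n$. In case {\rm(i)} of Lemma \ref{lem:cases}, equality holds if and only if $|q+np|\geq2$.
\end{lemma}

\begin{proof}
We use induction on the number of pieces of $M$. If $K$ is a core of $V$, both sides are $(0,0)$.

If $Y$ is hyperbolic, subadditivity and Lemma \ref{lem:drop} give
\begin{align}\label{eq:subadd}
\|E(K_n)\|\leq\|M\|-\|Y\|+\|Y(\gamma_n)\|<\|M\| .
\end{align}
In case (ii), all the JSJ tori of $M$ remain incompressible. The hyperbolic pieces are unchanged, and Seifert fibered pieces can only merge or disappear. So the inequality holds in this case too.

In case (i), we have $q+np\neq0$ because $p$ and $q$ are coprime. If $|q+np|\geq2$, then $Y(\gamma_n)$ is the exterior of a nontrivial torus knot, with the same fiber on $T_1$ as $Y$. The JSJ decomposition of $E(K_n)$ is then that of $M$ with $Y$ replaced by $Y(\gamma_n)$, and equality holds. If $|q+np|=1$, then $V_1$ is unknotted after the twisting. Thus $K_n$ belongs to the twist family determined by $K\subset V_1$, and induction gives
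\[
\xi(E(K_n))\leq\xi(M_1)<\xi(M). \qedhere
\]
\end{proof}

\subsection{An invariant of the gluing maps}
In case (ii) the pieces do not depend on $n$, so we need an invariant that records how they are glued.

Let $J$ be a knot and $S$ a JSJ torus of $E(J)$. Then $S$ bounds a solid torus containing $J$ on one side, and the exterior of a nontrivial knot on the other. Let $\mu_S,\lambda_S$ be the meridian and preferred longitude of the solid torus. The orientation of $S^3$ determines this pair up to a common sign. Let $P_S$ be the JSJ piece adjacent to $S$ on the side of $J$. We define $h(S)\in\mathbb{R}$ as follows.
\begin{enumerate}
\item[(a)] If $P_S$ is hyperbolic, then $h(S)=\re(\lambda_S/\mu_S)$, computed in the Euclidean structure of its cusp.
\item[(b)] If $P_S$ is Seifert fibered and its fiber is not $\mu_S$, then $h(S)$ is the rational number for which $\lambda_S-h(S)\mu_S$ is proportional to the fiber.
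\item[(c)] If $P_S$ is Seifert fibered with fiber $\mu_S$, then $h(S)=0$.
\end{enumerate}
By the uniqueness of the JSJ decomposition and Mostow--Prasad rigidity,
\begin{align}
h(J)=\sum_Sh(S)
\end{align}
is an isotopy invariant of $J$. In cases (a) and (b), replacing $\lambda_S$ by $\lambda_S+j\mu_S$ adds $j$ to $h(S)$.

\begin{proposition}\label{prop:gluing}
In case {\rm(ii)} of Lemma \ref{lem:cases}, if the wrapping number is at least two, then the knots $K_n$ are pairwise non-isotopic.
\end{proposition}

\begin{proof}
A vertical annulus from $T$ to $T_1$ and a meridian disk of $V_1$ together form a meridian disk of $V$. Hence $K$ is not a core of $V_1$, and $T_1$ is a JSJ torus of $M$. Let $Y_1\subset V_1$ be the adjacent piece. If $Y_1$ is Seifert fibered, its fiber differs from that of $Y$, so it is not the meridian of $V_1$.

If $Y(\gamma_n)$ is not a thickened torus, then the JSJ tori of $E(K_n)$ are those of $M$ for every $n$. If it is a thickened torus, we identify its two ends with $T_1$. Then $T_1$ is a JSJ torus of $E(K_n)$ unless its two adjacent pieces are Seifert fibered with matching fibers. Twisting along the meridian moves the fiber of $Y_1$ through distinct slopes, so the fibers match for at most one $n$. For that $n$, the exterior has fewer pieces than for any other. We may therefore discard it.

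For the remaining values of $n$, the JSJ tori of $E(K_n)$ form one fixed collection of tori in $V$. There are two kinds.

A torus $S$ that does not separate $K$ from $T$ bounds a fixed knot exterior inside $M$. The pair $\mu_S,\lambda_S$ is determined by this oriented exterior \cite{GL}. The cusp shape or fiber slope of $P_S$ on $S$ is also independent of $n$. So $h(S)$ is constant.

A torus $S$ that separates $K$ from $T$ bounds a solid torus in $V_1$, and $P_S$ is a fixed piece of $M_1$. Let $\omega_S$ be the winding number of this solid torus in $V$. Under $n$ twists, $\mu_S$ is unchanged and $\lambda_S$ changes by $\epsilon n\omega_S^2\mu_S$. Here $\epsilon=\pm1$ depends only on the sign convention for twisting.

Summing over all the tori, we find
\begin{align}
h(K_n)-h(K_m)=\epsilon(n-m)\sum_S\omega_S^2 ,
\end{align}
where $S$ runs over the tori of the second kind that fall under (a) or (b). The torus $T_1$ is one of them, and $\omega_{T_1}=\pm1$. So the sum is positive, and $h(K_n)\neq h(K_m)$ for $n\neq m$.
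\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:seif}]
By Proposition \ref{prop:gluing}, it suffices to treat case (i) of Lemma \ref{lem:cases}. Suppose that $K_n\cong K_m$ with $n\neq m$. By Lemma \ref{lem:complexity}, the integers $|q+np|$ and $|q+mp|$ are either both at least two or both equal to one.

In the first case, the multisets of oriented JSJ pieces of $E(K_n)$ and $E(K_m)$ agree. Cancelling the common pieces of $M_1$ gives $Y(\gamma_n)\cong Y(\gamma_m)$. So the nontrivial torus knots $T(p,q+np)$ and $T(p,q+mp)$ are isotopic. This forces $n=m$, a contradiction.

In the second case, $|n-m|\,p=2$. Hence $p=2$, and $\{n,m\}$ is the unique pair of consecutive integers at which $q+2j$ takes the values $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:seif}, we may assume that $Y$ is hyperbolic. Define $L_n$ and $x$ using the cusp $T$ of $Y$, and take $I=[x-3042,\,x+3042]$. If $L_j\geq54$, then $Y(\gamma_j)$ is hyperbolic. In that case the JSJ decomposition of $E(K_j)$ is that of $M$ with $Y$ replaced by $Y(\gamma_j)$.

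Suppose that $K_n\cong K_m$, with $n\neq m$ and $L_n\geq L_m$. If $L_m\geq54$, cancelling the common oriented pieces gives $Y(\gamma_n)\cong Y(\gamma_m)$. Then \eqref{eq:main} follows from Proposition \ref{prop:long}.

If $L_m<54$ and $L_n>78$, then \eqref{eq:subadd} and Proposition \ref{prop:gap} give
\begin{align*}
\|E(K_m)\|&\leq\|M\|-\|Y\|+\|Y(\gamma_m)\|\\
&<\|M\|-\|Y\|+\|Y(\gamma_n)\|=\|E(K_n)\|,
\end{align*}
which is impossible. The remaining case is $L_m<54$ and $L_n\leq78$, and there \eqref{eq:window} holds.
\end{proof}

\section{Appendix: examples}

\begin{example}\label{ex:torus}
Let $K$ be the $(2,1)$-cable of the core of $V$. Then $K_n=T(2,2n+1)$, and both $K_0$ and $K_{-1}$ are unknotted. This is the example of \cite{Ma,KMS}. It shows that the exceptional pair in Theorem \ref{thm:seif} does occur. Replacing $K$ by $K_j$ moves this pair by $-j$, so the position of $I$ in Theorem \ref{thm:main} must depend on $(K,c)$.
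\end{example}

\begin{example}
In the same family, $K_{-n-1}$ is the mirror image of $K_n$ for every $n$. Thus Theorem \ref{thm:main} would be false if knots were identified with their mirror images. This is why the proof uses the Chern--Simons invariant as well as the volume, and keeps track of the orientations of the JSJ pieces.
\end{example}

\end{document}
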